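\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tf}{r_{\mathsf f}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\keywords{Point processes, functional central limit theorem, persistent Betti number, cumulants, decay of correlations}
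\subjclass[2020]{60D05; 55N31; 60F17}

\begin{document}

\title{A short proof of the functional central limit theorem for bounded persistent Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the functional central limit theorem of Biscio, Chenavier, Hirsch and Svane for the $M$-bounded persistent Betti numbers of a planar point process with exponential decay of correlations. A single cumulant bound yields both the Gaussian marginals and tightness. Its geometric input is that bounded features are local and that the circumradius is homogeneous under dilations. No estimate on the joint distribution of birth and death times is required. The proof also shows that three hypotheses of the original theorem can be omitted, so that the result extends to the Ginibre process.
\end{abstract}

\maketitle

\section{Introduction}
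\label{intrSec}

Topological data analysis describes a planar point pattern by letting disks grow around its points and recording when clusters and loops appear and disappear. The resulting pairs of birth and death times form the persistence diagram, and the persistent Betti numbers count these pairs in quadrants. To base a goodness-of-fit test on the whole diagram, one needs the joint fluctuations of all these counts in a large window. Biscio, Chenavier, Hirsch and Svane \cite[Theorem 3.2]{bchs} proved that, for features of size bounded by a constant $M$, these fluctuations converge as a process to a Gaussian limit.

In this paper, we give a much shorter proof of their theorem. The original argument obtains Gaussian marginals from the general central limit theorem (CLT) of \cite{byy}, after establishing a lower bound on the variance. For tightness, it verifies a fourth-moment condition of Bickel--Wichura type \cite{bickel} on pairs of neighboring blocks of the diagram. Each block must contribute a power larger than $1/2$ of its area. Hence, two birth times and two death times have to be controlled simultaneously, which leads to a long case analysis of the ways in which two edges and two triangles can share vertices.

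We work with strips instead of blocks. Every birth time of a loop and every death time is half the distance between two points or the circumradius of three points. By scaling, the configurations for which one such radius falls in a set $I$ have measure $O(|I|)$. We deduce that, in a window of area $n$, every cumulant of a statistic supported in the horizontal and vertical strips over $I$ is $O(n|I|)$. This bound gives the Gaussian marginals. Used up to order six, it also gives Kolmogorov's tightness criterion for the Betti numbers smoothed at scale $1/n$. Monotonicity then removes the smoothing. The argument draws on two lines of earlier work.

First, it is classical in empirical process theory that monotonicity makes very small increments harmless, and that high moments can be traded against the size of the index class; see Andrews and Pollard \cite{andrews} and Davydov and Zitikis \cite{davydov}. Our smoothing step is a version of this idea. Krebs and Hirsch \cite{krebs} used monotonicity to restrict the block condition for persistent Betti numbers to a grid, together with a bound on the density of filtration times from \cite{divol}. The grid reduction reappears in \cite{botnan, hkr} and, for a one-parameter process, in \cite{laguerre}. The two-parameter results in \cite{botnan, hkr, krebs} concern other models and still rest on variance and fourth-cumulant bounds for blocks. The method of \cite{bchs} itself was adapted to Ripley's $K$-function in \cite{kfun}.

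Second, the route from decay of correlations to cumulants of volume order goes back to Malyshev \cite{malyshev} and was developed for geometric statistics in \cite{bary, byy}. To pass from the point process to its local functionals, we use inclusion--exclusion. This is an elementary case of the factorial moment expansion in \cite{byy}, and Poinas \cite{poinas} used it in the same form to bound mixing coefficients. Our addition is to carry the factor $|I|$ through these two steps and to observe that nothing more is needed. The proof invokes no result from the papers above. Besides basic facts on cumulants and weak convergence, it relies only on Kolmogorov's criterion.

The paper is structured as follows. Section \ref{pdSec} recalls the $M$-bounded persistent Betti numbers, and Section \ref{resultSec} states the theorem. Section \ref{exSec} contains examples, and Section \ref{discussSec} comments on the scope of the method. The proofs are given in Sections \ref{proofSec} and \ref{rangeSec}.

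\section{$M$-bounded persistent Betti numbers}
\label{pdSec}

We follow the definitions in \cite[Section 2]{bchs}. Fix a size bound $M > 0$ and a final time $\tf > 0$. For a finite set $\X \subset \R^2$, let $U_r(\X) = \bigcup_{x \in \X} B_r(x)$ be the union of the closed disks of radius $r$ around its points, and let $V_r(\X) = \R^2 \setminus U_r(\X)$ be the vacant set. The Gilbert graph $G_r(\X)$ joins two points of $\X$ if their distance is at most $2r$.

The \emph{critical radius} of a pair of points is half their distance, and that of a non-collinear triple is its circumradius. We say that $\X$ is in \emph{general position} if no three of its points are collinear and the critical radii of its pairs and triples are all different. This property passes to subsets and fails only on a Lebesgue-null set of configurations. We assume it throughout this section. To each feature we attach a point of the plane, called its \emph{anchor}.

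\subsection{$M$-bounded clusters}
Each $x \in \X$ is the anchor of a $0$-dimensional feature, born at time $0$. As $r$ increases, edges enter $G_r(\X)$ one at a time. Suppose that an entering edge joins a point $u$ in the component of $x$ to a point $v$ in another component. The feature of $x$ dies at the first such merger for which the merged component has diameter larger than $M$ or $u$ is lexicographically larger than $v$.

\subsection{$M$-bounded loops}
\label{loopSec}
A \emph{hole} at time $s$ is a bounded component $H$ of $V_s(\X)$. Its anchor $p(H)$ is the point of $H$ that is covered last, that is, the maximizer of $\dist(\cdot, \X)$ on $H$. Its death time is $\dist(p(H), \X)$. Holes at different times represent the same $1$-dimensional feature if they have the same anchor.

Holes are created when two disks touch and thereby split a vacant component. Accordingly, we call a hole $H$ \emph{new} at time $s$ if two disks of radius $s$ touch at a point of $\partial H$ and exactly one of the two vacant cusps at that point belongs to $H$. The \emph{size} of a new hole is the diameter of the set of centers whose disks meet $\partial H$. The hole keeps this size until it is split again. A feature is born when it is first represented by a hole of size less than $M$, and it is discarded if this never happens. Neither size nor anchor changes between splits, so the birth time of the feature anchored at $y$ is
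\begin{equation}
\label{birthEq}
\min\{s :\, V_s(\X) \text{ has a new hole $H$ of size less than $M$ with } p(H) = y\}.
\end{equation}

\subsection{The persistence diagram}
From now on, ``feature'' means an $M$-bounded feature of a fixed dimension $q \in \{0, 1\}$ that dies by time $\tf$. Writing $B_i$ and $D_i$ for the birth and death time of the $i$th feature, the persistence diagram and the persistent Betti numbers are
$$\PD^{M, q}(\X) = \sum_i \delta_{(B_i, D_i)} \qquad\text{and}\qquad \beta^{M, q}_{b, d}(\X) = \PD^{M, q}(\X)\big([0, b] \times [d, \tf]\big),$$
where $b, d \in [0, \tf]$. For $q = 0$, the value of $b$ plays no role and we write $\beta^{M, 0}_d(\X)$.

\section{Main result}
\label{resultSec}

Let $\PP$ be a simple stationary point process in $\R^2$ with factorial moment densities $\rho^{(p)}$ of all orders. Thus, for every measurable $h \ge 0$,
\begin{equation}
\label{factEq}
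\E\Big[\sum_{\xx \in \PP^p_{\ne}} h(\xx)\Big] = \int_{\R^{2p}} h(\xx) \rho^{(p)}(\xx) \dd\xx,
\end{equation}
where the sum runs over $p$-tuples of distinct points. In particular, the finite subsets of $\PP$ are almost surely in general position. We observe $\PP_n = \PP \cap W_n$ in the window $W_n = [-\sqrt n/2, \sqrt n/2]^2$, $n \ge 1$.

\begin{definition}
\label{decayDef}
The process $\PP$ has \emph{exponential decay of correlations} if there are $a < 1$ and a bounded function $\phi: [0, \infty) \to [0, \infty)$ such that
\begin{enumerate}
\item $\lim_{t \to \infty} t^k \phi(t) = 0$ for every $k \ge 1$,
\item $\liminf_{t \to \infty} t^{-\gamma} \log \phi(t) < 0$ for some $\gamma > 0$, and
\item for all $p, p' \ge 1$, $\xx \in \R^{2p}$ and $\xx' \in \R^{2p'}$,
\begin{equation}
\label{decayEq}
\big|\rho^{(p + p')}(\xx, \xx') - \rho^{(p)}(\xx) \rho^{(p')}(\xx')\big| \le (p + p')^{a(p + p')} \phi\big(\min_{i, j} |x_i - x_j'|\big).
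\end{equation}
\end{enumerate}
\end{definition}

This is the notion that \cite{bchs} takes over from \cite{byy}. Boundedness of $\phi$ is part of the definition in \cite{byy}. It is left implicit in \cite{bchs}, where it is used to bound the densities $\rho^{(p)}$. We shall not need condition (2).

The Betti numbers are left-continuous in $d$, so we regard them as elements of the Skorokhod space \cite{bickel, billingsley} with the $d$-axis reversed. The proof applies equally to the right-continuous version, in which $(d, \tf]$ replaces $[d, \tf]$.

\begin{theorem}[Functional CLT for persistent Betti numbers]
\label{mainThm}
Let $M > 0$ and let $\PP$ have exponential decay of correlations. Then, as $n \to \infty$, each of the following processes converges weakly in the Skorokhod topology to a centered Gaussian process with continuous paths.
\begin{enumerate}
\item[\bf q=0.] The one-parameter process
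$$\big\{n^{-1/2}\big(\beta^{M, 0}_d(\PP_n) - \E[\beta^{M, 0}_d(\PP_n)]\big)\big\}_{d \le \tf}.$$
\item[\bf q=1.] The two-parameter process
$$\big\{n^{-1/2}\big(\beta^{M, 1}_{b, d}(\PP_n) - \E[\beta^{M, 1}_{b, d}(\PP_n)]\big)\big\}_{b, d \le \tf}.$$
\end{enumerate}
\end{theorem}

Theorem \ref{mainThm} contains \cite[Theorem 3.2]{bchs}, which asserts the same convergence under three further hypotheses: conditional $m$-dependence, a Palm moment condition {\bf (M)}, and an absolute continuity condition {\bf (AC)}.

\section{Examples of point processes}
\label{exSec}

\subsection{Ginibre point process}
The Ginibre process has exponential decay of correlations \cite[Section 2.2]{byy}. In \cite{bchs}, it is covered only by the CLT for scalar statistics. Theorem \ref{mainThm} gives the functional CLT for it.

\subsection{Processes with finite range of dependence}
Call $\PP$ \emph{$m$-dependent} if its restrictions to sets at distance larger than $m$ are independent. For such processes, the growth of $\rho^{(p)}$ in $p$ is irrelevant.

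\begin{proposition}[Finite range]
\label{rangeProp}
The conclusion of Theorem \ref{mainThm} also holds if $\PP$ is $m$-dependent for some $m > 0$ and each $\rho^{(p)}$ is bounded.
\end{proposition}

This covers the other two examples in \cite{bchs}, namely Mat\'ern cluster processes and log-Gaussian Cox processes with bounded, compactly supported covariance function. Both are $m$-dependent Cox processes whose stationary random intensity $\lambda$ has all moments, so that H\"older's inequality gives $\rho^{(p)}(\xx) = \E[\lambda(x_1) \cdots \lambda(x_p)] \le \E[\lambda(o)^p] < \infty$.

\section{Discussion}
\label{discussSec}

The reason that strips suffice is a count of exponents. An increment of the normalized Betti numbers over a distance $\delta \ge 1/n$ has a fourth moment of order at most $\delta^2$, which just misses Kolmogorov's criterion in two parameters. The sixth moment is of order at most $\delta^3$, which is enough, and it costs no additional geometry.

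We allow the limiting variances to vanish, and therefore need no variance lower bound. Their positivity is a separate question, which is not part of \cite[Theorem 3.2]{bchs} and which we do not address. It is treated in \cite[Section 9.1]{bchs} by means of conditional $m$-dependence and {\bf (AC)}. Finally, the size bound $M$ is essential to our argument, since it makes the features local.

\section{Proof of Theorem \ref{mainThm}}
\label{proofSec}

We treat both dimensions at once. For $q = 0$, the birth times carry no information, and we redefine them by $B_i = D_i$. With this convention, $\beta^{M, 0}_d$ is the number of pairs $(B_i, D_i)$ in $[0, \tf] \times [d, \tf]$. For bounded measurable $f: [0, \tf]^2 \to \R$, put
$$S_n(f) = \sum_i f(B_i, D_i) \qquad\text{and}\qquad \overline S_n(f) = n^{-1/2}\big(S_n(f) - \E[S_n(f)]\big),$$
where the sum runs over the features of $\PP_n$. For $t = (b, d) \in [0, \tf]^2$, let
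$$Z_n(t) = \overline S_n\big(\one_{[0, b] \times [d, \tf]}\big).$$
The process in Theorem \ref{mainThm} is $Z_n$ if $q = 1$, and $Z_n(\tf, \cdot)$ if $q = 0$.

We write $|\cdot|$ for Lebesgue measure. Constants $C$ may change from line to line. They may depend on $M$, $\tf$, the law of $\PP$ and the order $k$ of a cumulant, but never on $n$, on the test function $f$ or on the set $I$ below.

We use the following standard properties of the joint cumulant $c^k(Y_1, \dots, Y_k)$, see \cite[Chapter 3]{peccati}. It is multilinear, it is a universal polynomial in the mixed moments $\E[\prod_{i \in J} Y_i]$, $J \subset \{1, \dots, k\}$, and it vanishes if the arguments split into two non-empty independent groups. Conversely, the moments of a random variable $Y$ are polynomials in its cumulants $c^k = c^k(Y) = c^k(Y, \dots, Y)$. In particular,
\begin{equation}
\label{sixEq}
\E\big[(Y - \E[Y])^6\big] = c^6 + 15 c^4 c^2 + 10 (c^3)^2 + 15 (c^2)^3.
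\end{equation}
The theorem follows from one estimate.

\begin{proposition}[Cumulant bound]
\label{cumProp}
Let $I \subset [0, \tf]$ be a Borel set, and let $f: [0, \tf]^2 \to [-1, 1]$ be a measurable function such that $f(u, v) = 0$ unless $u \in I$ or $v \in I$. Then, for all $k, n \ge 1$,
$$\big|c^k(S_n(f))\big| \le C n |I|.$$
Moreover, $n^{-1} \Var(S_n(f))$ converges to a finite limit $\sigma^2(f) \ge 0$.
\end{proposition}

We prove Proposition \ref{cumProp} in Section \ref{cumSec} and first deduce the theorem. We need Kolmogorov's tightness criterion in the following form \cite[Corollary 16.9]{kallenberg}. Let $X_n$, $n \ge 1$, be continuous real processes on $\R^2$ such that $(X_n(o))_n$ is tight and $\E[|X_n(t) - X_n(t')|^\alpha] \le C |t - t'|^{2 + \varepsilon}$ for some $\alpha, \varepsilon > 0$ and all $n, t, t'$. Then, $(X_n)_n$ is tight in $C(\R^2)$ for the topology of locally uniform convergence.

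\begin{proof}[Proof of Theorem \ref{mainThm}]
{\bf Step 1: Marginals.}
Let $f$ be bounded and measurable, and apply Proposition \ref{cumProp} with $I = [0, \tf]$ to a multiple of $f$. The variable $\overline S_n(f)$ is centered, its variance converges, and its cumulants of order $k \ge 3$ are $O(n^{1 - k/2})$. By the method of moments, it converges in distribution to a centered, possibly degenerate, normal variable. Since $\overline S_n$ is linear in $f$, the Cram\'er--Wold device shows that the finite-dimensional distributions of $Z_n$ converge to centered Gaussian ones.

\smallskip\noindent
{\bf Step 2: Tightness after smoothing.}
Let $\psi(x) = \min\{1, \max\{0, 1 + x\}\}$. For $t = (b, d) \in \R^2$ and $(u, v) \in [0, \tf]^2$, define
$$g_{n, t}(u, v) = \psi\big(n(b - u)\big)\, \psi\big(n(v - d)\big) \qquad\text{and}\qquad \wt Z_n(t) = \overline S_n(g_{n, t}).$$
The process $\wt Z_n$ has continuous paths. Let $t = (b, d)$ and $t' = (b', d')$ be at distance $\delta > 0$. The function $g_{n, t} - g_{n, t'}$ is bounded in absolute value by $\theta = \min\{1, 2n\delta\}$, and it vanishes unless $u$ or $v$ lies in
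$$I = \Big(\big[b \wedge b',\, (b \vee b') + \tfrac1n\big] \cup \big[(d \wedge d') - \tfrac1n,\, d \vee d'\big]\Big) \cap [0, \tf].$$
As $n|I| \le 2(1 + n\delta)$, Proposition \ref{cumProp} applied to $(g_{n, t} - g_{n, t'})/\theta$ gives
\begin{equation}
\label{incEq}
\big|c^k\big(S_n(g_{n, t} - g_{n, t'})\big)\big| \le C \theta^k (1 + n\delta).
\end{equation}
Hence, by \eqref{sixEq},
$$\E\big[|\wt Z_n(t) - \wt Z_n(t')|^6\big] \le C n^{-3} \theta^6 (1 + n\delta)^3 \le C \delta^3,$$
where the last step uses $\theta \le 2n\delta$ if $n\delta \le 1$, and $\theta \le 1$ otherwise. Also, $\wt Z_n(o)$ is centered with bounded variance, again by Proposition \ref{cumProp}. Kolmogorov's criterion now shows that $(\wt Z_n)_n$ is tight in $C(\R^2)$.

\smallskip\noindent
{\bf Step 3: Removing the smoothing.}
For $t = (b, d) \in [0, \tf]^2$, put $t_n = (b - 1/n, d + 1/n)$. Then,
$$g_{n, t_n} \le \one_{[0, b] \times (d, \tf]} \le \one_{[0, b] \times [d, \tf]} \le g_{n, t}.$$
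So $S_n(g_{n, t} - \one_{[0, b] \times [d, \tf]})$ lies between $0$ and $\Delta_n(t) = S_n(g_{n, t} - g_{n, t_n})$, and the same holds with $(d, \tf]$ in place of $[d, \tf]$. By \eqref{incEq} with $k = 1$, we have $\E[\Delta_n(t)] \le C$. Therefore,
$$|\wt Z_n(t) - Z_n(t)| \le n^{-1/2}\big(\Delta_n(t) + \E[\Delta_n(t)]\big) \le \wt Z_n(t) - \wt Z_n(t_n) + C n^{-1/2}.$$
By Step 2 and the Arzel\`a--Ascoli theorem, the modulus of continuity of $\wt Z_n$ on $[-1, \tf + 1]^2$ at scale $\sqrt 2/n$ tends to $0$ in probability. We conclude that
\begin{equation}
\label{closeEq}
\sup_{t \in [0, \tf]^2} |\wt Z_n(t) - Z_n(t)| \to 0 \quad\text{in probability.}
\end{equation}

By \eqref{closeEq} and Step 1, the finite-dimensional distributions of $\wt Z_n$ on $[0, \tf]^2$ have centered Gaussian limits. Being tight, $\wt Z_n$ thus converges weakly in $C([0, \tf]^2)$ to a continuous centered Gaussian process $Z$. The Skorokhod distance is at most the uniform distance. Hence, \eqref{closeEq} and Slutsky's lemma \cite[Theorem 3.1]{billingsley} show that $Z_n$ converges weakly to $Z$, and $Z_n(\tf, \cdot)$ to $Z(\tf, \cdot)$, in the respective Skorokhod topologies.
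\end{proof}

\begin{remark}
Proposition \ref{cumProp} also yields the scalar CLT \cite[Theorem 3.1]{bchs}. Indeed, if $\Var(S_n(f)) \ge n^\nu$ for some $\nu > 0$ and all large $n$, then the cumulants of order $k > 2/\nu$ of the standardized variable tend to $0$. By \cite[Theorem 1]{janson}, standardized variables whose cumulants of all sufficiently high orders tend to $0$ are asymptotically standard normal.
\end{remark}

\subsection{Proof of Proposition \ref{cumProp}}
\label{cumSec}

The proof rests on two lemmas, which are established in Sections \ref{locSec} and \ref{covSec}. The first is deterministic. Put $R = M + 3\tf + 1$.

\begin{lemma}[Locality]
\label{locLem}
Let $\X, \X' \subset \R^2$ be finite sets in general position.
\begin{enumerate}
\item The set $\X$ has at most $(\#\X)^3$ features, and all $B_i$ and $D_i$ are critical radii of pairs or triples in $\X$.
\item Suppose that $\X \cap B_R(y) = \X' \cap B_R(y)$. If $y$ anchors a feature of $\X$, then it anchors a feature of $\X'$ with the same birth and death times.
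\end{enumerate}
\end{lemma}

Call a finite set \emph{$I$-critical} if it contains a pair or triple whose critical radius lies in $I$. Every superset of an $I$-critical set is $I$-critical. Increasing $a$ and replacing $\phi(t)$ by $\sup_{s \ge t} \phi(s)$, we may assume that $a \in [0, 1)$ and that $\phi$ is non-increasing. This preserves conditions (1) and (3) of Definition \ref{decayDef}.

\begin{lemma}[Decorrelation]
\label{covLem}
Let $K \ge 1$, and let $A, A' \subset \R^2$ be bounded Borel sets of area at most $K$. Let $F, G$ be measurable functions of finite sets such that $|F(\X)|, |G(\X)| \le K^{\#\X}$, and such that $F(\X) = 0$ unless $\X$ is $I$-critical. Then, with a constant $C$ depending on $K$ but not otherwise on $A, A', F, G$,
\begin{enumerate}
\item $\E[|F(\PP \cap A)|] \le C |I|$, and
\item $\big|\Cov\big(F(\PP \cap A), G(\PP \cap A')\big)\big| \le C |I|\, \phi(\dist(A, A'))$ if $A$ and $A'$ are disjoint.
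\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{cumProp}]
For $z \in \Z^2$, let $\xi_z(\X)$ be the sum of $f(B_i, D_i)$ over the features of $\X$ anchored in the square $z + [0, 1)^2$. Set $\xi_z(\X) = 0$ if $\X$ is not in general position. By Lemma \ref{locLem}(1), we have $|\xi_z(\X)| \le (\#\X)^3 \le 3^{\#\X}$, and $\xi_z(\X) = 0$ unless $\X$ is $I$-critical. With $A_z = B_{R + 2}(z)$, Lemma \ref{locLem}(2) shows that almost surely
$$S_n(f) = \sum_{z \in \Z^2} Y_{n, z}, \qquad\text{where } Y_{n, z} = \xi_z(\PP_n \cap A_z).$$
Only the at most $Cn$ sites $z$ for which $A_z$ meets $W_n$ contribute.

Fix $z_1, \dots, z_k \in \Z^2$ and put $s = \max_i |z_i - z_1|$. We claim that
\begin{equation}
\label{claimEq}
\big|c^k(Y_{n, z_1}, \dots, Y_{n, z_k})\big| \le C |I| (1 + s)^{-2k}.
\end{equation}
For $J \subset \{1, \dots, k\}$, write $m_J = \E[\prod_{i \in J} Y_{n, z_i}]$, with $m_\emptyset = 1$. If $J \ne \emptyset$, then the product equals $F(\PP \cap A)$ with
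$$A = \bigcup_{i \in J} A_{z_i} \qquad\text{and}\qquad F(\X) = \prod_{i \in J} \xi_{z_i}(\X \cap W_n \cap A_{z_i}).$$
These satisfy the assumptions of Lemma \ref{covLem} with $K = 3^k + k\pi(R + 2)^2$. Hence, $|m_J| \le C|I|$ for $J \ne \emptyset$, which proves \eqref{claimEq} for $k = 1$.

Let $k \ge 2$. When the $k$ numbers $|z_i - z_1|$ are sorted, they run from $0$ to $s$, so two consecutive ones differ by at least $s/k$. Cutting there splits $\{1, \dots, k\}$ into non-empty sets $J_1, J_2$ such that $|z_i - z_j| \ge s/k$ for all $i \in J_1$ and $j \in J_2$. Put $m_J' = m_{J \cap J_1} m_{J \cap J_2}$. Then, for every $J$,
\begin{equation}
\label{splitEq}
|m_J - m_J'| \le C |I| (1 + s)^{-2k}.
\end{equation}
Indeed, the left-hand side vanishes unless $J$ meets both $J_1$ and $J_2$. In that case, if $s/k > 2R + 4$, then Lemma \ref{covLem}(2) bounds it by $C|I| \phi(s/k - 2R - 4)$, and $\phi$ decays faster than any power. If $s/k \le 2R + 4$, then \eqref{splitEq} follows from the bounds on the individual moments and $|I| \le \tf$.

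The $m_J'$ are the mixed moments of a random vector whose coordinates in $J_1$ are independent of those in $J_2$. Therefore, the polynomial that defines $c^k$ vanishes at $(m_J')_J$. All $m_J$ and $m_J'$ are bounded by a constant, and polynomials are Lipschitz on bounded sets. Thus, \eqref{splitEq} implies \eqref{claimEq}.

For fixed $z_1$, the sum of $(1 + s)^{-2k}$ over $(z_2, \dots, z_k) \in \Z^{2(k - 1)}$ is a finite constant. By multilinearity, summing \eqref{claimEq} gives $|c^k(S_n(f))| \le Cn|I|$.

Finally,
$$\frac1n \Var(S_n(f)) = \sum_{w \in \Z^2} \frac1n \sum_{z \in \Z^2} \Cov(Y_{n, z}, Y_{n, z + w}).$$
Fix $w$. There are $n + O(\sqrt n)$ sites $z$ with $A_z \cup A_{z + w} \subset W_n$. By stationarity, each of them contributes $\gamma_w = \Cov(\xi_o(\PP \cap A_o), \xi_w(\PP \cap A_w))$. Only $O(\sqrt n)$ other sites contribute, each a bounded amount. Hence, the term indexed by $w$ tends to $\gamma_w$. By \eqref{claimEq}, it is bounded by $C(1 + |w|)^{-4}$, so dominated convergence gives the limit $\sigma^2(f) = \sum_w \gamma_w$.
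\end{proof}

\subsection{Proof of Lemma \ref{locLem}}
\label{locSec}

\begin{proof}[Proof for $q = 0$]
There is at most one feature per point, and deaths occur when an edge enters the Gilbert graph. This proves (1).

For (2), let $r \le \tf$. If the component of $y$ in $G_r(\X)$ has diameter at most $M$, then every point within distance $2\tf$ of it lies in $B_R(y)$. So it is also the component of $y$ in $G_r(\X')$. The same holds with $\X$ and $\X'$ exchanged. Hence, until time $\tf$, the component of $y$ undergoes mergers along the same edges in both patterns, up to and including the first one that takes its diameter beyond $M$. That merger is the same in both patterns. These mergers determine the death time.
\end{proof}

\begin{proof}[Proof for $q = 1$]
An anchor $y$ is a local maximum of $\dist(\cdot, \X)$, and so it has at least three nearest points in $\X$. Otherwise, some unit vector $e$ would satisfy $\langle e, y - x \rangle \ge 0$ for each nearest point $x$, and moving $y$ slightly in direction $e$ would strictly increase its distance to $\X$. Thus, $y$ is the circumcenter of a triple whose circumradius is the death time. In particular, $p(H)$ is unique in general position, and there is at most one feature per triple. By \eqref{birthEq}, two disks touch at the birth time. This proves (1).

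For (2), let $H$ be a new hole of $V_s(\X)$ of size less than $M$, with $p(H) = y$ and death time at most $\tf$. Then, $s < \tf$. Every point of $\partial H$ lies on one of the disks that define the size of $H$, so
$$\diam(\overline H) = \diam(\partial H) \le M + 2\tf.$$
Hence, $\overline H$ lies in the interior of $B_{R - \tf}(y)$. For each $r \le \tf$, the disks of radius $r$ that meet $B_{R - \tf}(y)$ are the same for $\X$ and $\X'$. In particular, the open connected set $H$ lies in $V_s(\X')$ and its boundary lies in $U_s(\X')$, so $H$ is a hole of $V_s(\X')$. Being new, the size, the anchor and the death time are all determined by $H$ and the disks just mentioned, so they agree for the two patterns. Exchanging $\X$ and $\X'$, we see that the minimum in \eqref{birthEq} is taken over the same set of times. Thus, the birth times agree as well.
\end{proof}

\subsection{Proof of Lemma \ref{covLem}}
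\label{covSec}

\begin{proof}
We begin with the scaling argument. The set of $x \in \R^2$ such that $\{o, x\}$ has critical radius at most $r$ has area $4\pi r^2$. The set of $(x, y) \in \R^4$ such that $\{o, x, y\}$ has circumradius at most $r$ is the $r$-fold dilate of the corresponding set for $r = 1$, which lies in $B_2(o)^2$. Its volume is therefore a finite constant times $r^4$. Both $r^2$ and $r^4$ have bounded derivative on $[0, \tf]$. So, in either case, the radius lies in $I$ on a set of measure at most $C|I|$. A union bound over the at most $2^p$ pairs and triples of indices gives
\begin{equation}
\label{volEq}
\big|\{\xx \in A^p :\, \{x_1, \dots, x_p\} \text{ is $I$-critical}\}\big| \le C |I| (2K)^p.
\end{equation}

Next, \eqref{decayEq} implies $\rho^{(p)} \le \rho^{(1)} \rho^{(p - 1)} + p^{ap} \phi(0)$, where $\rho^{(1)}$ is the constant intensity. With $\kappa = 1 + \rho^{(1)} + \phi(0)$, induction yields
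\begin{equation}
\label{rhoEq}
\rho^{(p)} \le \kappa^p p^{ap}.
\end{equation}
Since $a < 1$ and $j! \ge (j/e)^j$, we have for every $L > 0$ that
\begin{equation}
\label{sumEq}
\sum_{p, p' \ge 0} \frac{L^{p + p'} (p + p')^{a(p + p')}}{p!\, p'!} = \sum_{j \ge 0} \frac{(2L)^j j^{aj}}{j!} < \infty.
\end{equation}

Now put $\wh F(\X) = \sum_{\Y \subset \X} (-1)^{\#\X - \#\Y} F(\Y)$, and define $\wh G$ in the same way. By inclusion--exclusion, $F(\X) = \sum_{\Y \subset \X} \wh F(\Y)$, and likewise for $G$. Both $|\wh F(\X)|$ and $|\wh G(\X)|$ are at most $(2K)^{\#\X}$. Moreover, if $\X$ is not $I$-critical, then none of its subsets is, and so $\wh F(\X) = 0$. Identifying tuples with sets and using \eqref{volEq}, we obtain
\begin{equation}
\label{hatEq}
\int_{A^p} |\wh F(\xx)| \dd\xx \le C |I| (4K^2)^p \qquad\text{and}\qquad \int_{(A')^p} |\wh G(\xx)| \dd\xx \le (4K^2)^p.
\end{equation}
Here, an integral over $A^0$ means evaluation at the empty set, and we put $\rho^{(0)} = 1$. By \eqref{factEq},
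$$\E[|F(\PP \cap A)|] \le \sum_{p \ge 0} \frac1{p!} \int_{A^p} |\wh F(\xx)| \rho^{(p)}(\xx) \dd\xx,$$
and \eqref{rhoEq}--\eqref{hatEq} prove (1).

If $A$ and $A'$ are disjoint, then a tuple of distinct points in $A$ and a tuple of distinct points in $A'$ together form a tuple of distinct points. Expanding $F$, $G$ and their product and applying \eqref{factEq}, we find that the covariance in (2) equals
$$\sum_{p, p' \ge 1} \frac1{p!\, p'!} \int_{A^p} \int_{(A')^{p'}} \wh F(\xx) \wh G(\xx') \big(\rho^{(p + p')}(\xx, \xx') - \rho^{(p)}(\xx) \rho^{(p')}(\xx')\big) \dd\xx' \dd\xx.$$
All three expansions converge absolutely by \eqref{rhoEq}--\eqref{hatEq}, and the terms with $p = 0$ or $p' = 0$ cancel. By \eqref{decayEq}, the difference of densities is at most $(p + p')^{a(p + p')} \phi(\dist(A, A'))$ in absolute value. Now, \eqref{hatEq} and \eqref{sumEq} prove (2).
\end{proof}

\section{Proof of Proposition \ref{rangeProp}}
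\label{rangeSec}

\begin{proof}
In Section \ref{proofSec}, decay of correlations entered only through Lemma \ref{covLem}, which was applied to functions with $|F(\X)| \le (\#\X)^{3k}$. Suppose that $\X$ is $I$-critical, and fix an $I$-critical pair or triple in $\X$. Adjoining to it the entries of a tuple in $\X^{3k}$ produces an $I$-critical subset of $\X$ with at most $3k + 3$ points. Each such subset arises from at most $(3k + 3)^{3k}$ tuples. Hence, for every $\X$,
$$|F(\X)| \le C\, \#\{\Y \subset \X :\, \#\Y \le 3k + 3 \text{ and $\Y$ is $I$-critical}\}.$$
By \eqref{factEq}, \eqref{volEq} and the boundedness of $\rho^{(1)}, \dots, \rho^{(3k + 3)}$, this gives $\E[|F(\PP \cap A)|] \le C|I|$. So $|m_J| \le C|I|$ for $J \ne \emptyset$, as before. This bound implies \eqref{splitEq} if $s/k \le 2R + 4 + m$. For larger $s$, the left-hand side of \eqref{splitEq} vanishes by $m$-dependence. The rest of the proof is unchanged.
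\end{proof}

\end{document}
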